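\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Which equations in the pulson $b$-family are Hamiltonian?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The equation $m_t+um_x+bu_xm=0$, $u=g*m$, has a known Hamiltonian structure in two
cases: $b=2$ with any even kernel $g$, and the peakon kernel with any $b$. Holm and Hone
proved that one particular nonlocal operator satisfies the Jacobi identity only for the
peakon kernel and its limits. We remove the ansatz for the operator. Let $b\neq0,2$, and
let the Fourier transform of $g$ have an expansion in negative powers (one borderline case
aside), or decay at a regular exponential or faster rate. We prove that the periodic
problems for arbitrarily large periods preserve brackets of infinite rank at a constant
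state if and only if $g$ is the peakon kernel. Neither locality nor the Jacobi identity
is assumed. There are corresponding theorems for a single period and for weakly nonlocal
operators on the line. The proof derives a functional equation from the second order
terms of the bracket, and solves it by asymptotic analysis.
\end{abstract}

\section{Introduction}

The subject of this paper is the pulson $b$-family
\begin{equation}\label{ipde}
m_t+um_x+bu_xm=0,\qquad u=g*m,
\end{equation}
in which $b$ is real and the kernel $g$ is real and even. For the peakon kernel
$g=Ae^{-B|x|}$ it contains the Camassa-Holm equation at $b=2$ \cite{ch} and the
Degasperis-Procesi equation at $b=3$ \cite{dp,dhh}. Other kernels give the higher order
and fractional equations with $m=(1-\partial_x^2)^{s/2}u$. On the circle, the multiplier
$|k|^{-1}$ gives the generalized Constantin-Lax-Majda equation \cite{osw}, which is De
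Gregorio's vorticity model when $b=-1$.

Two parts of the family are known to be Hamiltonian. For $b=2$ and any kernel,
(\ref{ipde}) is a Lie-Poisson system with operator $-(m\partial_x+\partial_xm)$
\cite{fh}. For the peakon kernel and any $b$ it is Hamiltonian with respect to
\begin{equation}\label{Bhat}
\hat B=-(bm\partial_x+m_x)\,\hat G\,(bm\partial_x+(b-1)m_x),
\end{equation}
where $\hat G$ is convolution with the odd primitive of $g$. This operator comes from
\cite{dhh,dhh2}, and its Jacobi identity was proved by Hone and Wang \cite{hw}. Holm and
Hone \cite{hh} observed that (\ref{Bhat}) generates (\ref{ipde}) for every kernel. They
reduced its Jacobi identity to a functional equation, solved in their paper and in its
appendix by Braden and Byatt-Smith, which leaves only the peakon kernel and its limits.

That theorem rules out one operator. It does not say whether the remaining equations are
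Hamiltonian in some other way, and the later results known to us also prescribe the type
of structure. Escher and Kolev \cite{ek} and Escher and Seiler \cite{es} showed that the
periodic peakon equations with $b\ne2$ are not geodesic equations of right-invariant
metrics. Kohlmann \cite{ko} and Escher and Wunsch \cite{ew} obtained such results for
other inertia operators, including fractional ones. Liu, Wu and Zhang \cite{lwz} gave a
test for local Hamiltonian structures, and applied it to a family built on the Helmholtz
operator.

Here the form of the bracket is left free, and a condition is placed on the decay of the
Fourier multipliers $g_k$ of the kernel. We call them \emph{admissible} if, as
$k\to\infty$, one of the following holds:
\begin{itemize}
\item[(A)] there is an asymptotic expansion $g_k\sim\sum_{i\ge0}\gamma_ik^{-s_i}$ with
$\gamma_0\ne0$ and $0<s=s_0<s_1<\cdots\to\infty$, and $(b,s)\neq(1,1)$;
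\item[(B)] $g_k\ne0$ for large $k$, and $g_{k+1}/g_k\to\lambda$ with $0\le\lambda<1$.
\end{itemize}
Class (A) includes the fractional operators above and all finite sums of peakon kernels,
such as the example $2e^{-|x|}-e^{-2|x|}$ in \cite{hh}. Class (B) includes
$\mathrm{sech}^2x$ and the Gaussians.

We show that any bracket preserved by (\ref{ipde}) near a constant state gives a solution
of the functional equation
\begin{equation}\label{fn}
\nu_lW_{kl}-\nu_kW_{lk}=g_ka_l-g_la_k+\tau_l-\tau_k .
\end{equation}
Here $W_{kl}$ is an explicit rational function of $k,l,g_k,g_l,g_{k\pm l}$, while the
sequences $\nu,a,\tau$ depend on the bracket. Solving (\ref{fn}) leads to the main result:
\emph{for $b\ne0$ and admissible kernels on the line, the two known Hamiltonian cases are
the only ones}. The precise statements are Theorem 1 in Section 2, for the circle, and
Theorem 2 in Section 3, for the line. The functional equation is solved in the Appendix.

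The idea of finding obstructions among the resonant terms of an amplitude expansion is
taken from the integrability tests of Zakharov and Schulman \cite{zs} and of Mikhailov and
Novikov \cite{mn}. Equation (\ref{fn}) expresses the symmetry of nonlinear frequency
shifts, which is a familiar property of Hamiltonian normal forms; see \cite{kr} for waves
and \cite{ma} for a comparison with reversible vector fields.

\section{From an invariant bracket to a functional equation}

Consider periodic solutions near a nonzero constant. After rescaling, the period is $2\pi$
and $m=1+\sum_{k\in\mathbb Z}v_ke^{ikx}$, with $g*e^{ikx}=g_ke^{ikx}$. Set
\[
c=b-1,\qquad \omega_k=kg_k,\qquad \Omega_k=kg_0+b\omega_k,\qquad
\Delta(k,l)=\omega_k+\omega_l-\omega_{k+l}.
\]
Then (\ref{ipde}) is the vector field $K$ with components
\begin{gather*}
iK_n=\Omega_nv_n+\tfrac12\sum_{k+l=n}C(k,l)v_kv_l,\\
C(k,l)=(l+bk)g_k+(k+bl)g_l .
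\end{gather*}
Note that $C(-k,-l)=-C(k,l)$ and $C(0,k)=\Omega_k$. We write $T$ for the translation field
$m_x$.

By a \emph{bracket} we mean any skew array $P_{pq}=\{v_p,v_q\}$ of formal power series in
the $v_k$. Its Lie derivative is
\[
(\Lie_KP)_{pq}=\sum_n\Big(K_n\frac{\partial P_{pq}}{\partial v_n}
-\frac{\partial K_p}{\partial v_n}P_{nq}-\frac{\partial K_q}{\partial v_n}P_{pn}\Big),
\]
in which each coefficient is a finite sum. We call $P$ \emph{invariant} if
\begin{equation}\label{inv}
\Lie_KP=K\wedge V+T\wedge V'
\end{equation}
for some formal vector fields $V,V'$. If (\ref{ipde}) is Hamiltonian for a Poisson bracket
that is smooth at $m=1$, then its Taylor series satisfies (\ref{inv}) with $V=V'=0$. The
term $K\wedge V$ allows for a state-dependent change of time, and $T\wedge V'$ allows for
structures that are Hamiltonian only modulo translations.

Let $\mu_p=-\mu_{-p}$ be the constant term of $P_{p,-p}$, and let $\pi(p,q)$ be the
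coefficient of $v_{p+q}$ in $P_{pq}$. We say that $P$ has \emph{infinite rank} if
$\mu_p\ne0$ for infinitely many $p$. For a translation invariant bracket this means that
its operator has infinite rank at $m=1$.

For $pq\ne0$, the coefficient of $v_{p+q}$ in the $(p,q)$ component of (\ref{inv}) gives
\begin{equation}\label{o1}
b\,\Delta(p,q)\,\pi(p,q)=C(-q,p+q)\mu_q-C(-p,p+q)\mu_p .
\end{equation}
Next take distinct $k,l\ge1$ and consider the coefficient of $v_kv_l$ in the $(k,l)$
component. The quadratic part of $P$ is multiplied by
$\Omega_k+\Omega_l-\Omega_k-\Omega_l$ and so drops out. With $d=k-l$, what remains is
\begin{multline}\label{o2}
C(k,l)\pi(k,l)-C(d,l)\pi(d,l)-C(-d,k)\pi(k,-d)\\
=\Omega_k\alpha_l-\Omega_l\alpha_k+k\beta_l-l\beta_k .
\end{multline}
The sequences $\alpha,\beta$ collect $\pi(0,\cdot)$ and the diagonal linear terms of $V$
and $V'$.

Call $(k,l)$ \emph{nonresonant} if $\Delta(k,l)\Delta(k,-l)\ne0$, and assume that this
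holds and that $b\neq0$. Since $\Delta(k,-d)=-\Delta(d,l)=\Delta(k,-l)$, equation
(\ref{o1}) yields
\begin{align*}
b\Delta(k,-l)&\big[C(d,l)\pi(d,l)+C(-d,k)\pi(k,-d)\big]\\
&=C(k,-l)\big[C(-d,k)\mu_k-C(d,l)\mu_l\big]=b\Delta(k,-l)C(k,-l)\pi(k,-l).
\end{align*}
Thus the left side of (\ref{o2}) is $C(k,l)\pi(k,l)-C(k,-l)\pi(k,-l)$. By (\ref{o1})
again, this equals $kl(\nu_lU_{kl}-\nu_kU_{lk})/b$, where
\[
\nu_k=\frac{\mu_k}{k},\qquad
U_{kl}=\sum_\pm\frac{C(k,\pm l)\,C(\mp l,k\pm l)}{k\,\Delta(k,\pm l)} .
\]
To simplify $U$, introduce the abbreviations
\[
X=g_k,\qquad Y=g_l,\qquad Z_\pm=g_{k\pm l},\qquad h_\pm=\frac{kX\pm lY}{k\pm l}.
\]
Then $\Delta(k,\pm l)=(k\pm l)(h_\pm-Z_\pm)$, and
\begin{align*}
C(k,\pm l)&=(k\pm l)(X+Y+cZ_\pm)+c\Delta(k,\pm l),\\
C(\mp l,k\pm l)&=k(cX+Y+Z_\pm)-c\Delta(k,\pm l).
\end{align*}
Using also $\sum_\pm C(k,\pm l)=2k(bX+Y)$, we find $U_{kl}=W_{kl}-2cX$, with
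\begin{equation}\label{W}
W_{kl}=\sum_\pm\left[\frac{(cX+Y+Z_\pm)(X+Y+cZ_\pm)}{h_\pm-Z_\pm}+cZ_\pm\right].
\end{equation}
Hence (\ref{o2}) becomes (\ref{fn}), with $a_l=2c\nu_l+b^2\alpha_l/l$ and
$\tau_l=b(g_0\alpha_l+\beta_l)/l$. Equation (\ref{fn}) is linear in $(\nu,a,\tau)$ with
real coefficients, so we may pass to real or imaginary parts. This proves the following.

\medskip\noindent{\bf Proposition.} {\it If $b\ne0$ and there is an invariant bracket of
infinite rank, then (\ref{fn}) holds at all nonresonant pairs of distinct positive
integers, for some real sequences $\nu,a,\tau$ with $\nu_k\ne0$ for infinitely many $k$.}

\medskip\noindent{\bf Theorem 1.} {\it Let $b\ne0$ and let $(g_k)$ be admissible. If the
periodic equation (\ref{ipde}) has an invariant bracket of infinite rank, then either
$b=2$, or there are constants $\gamma\neq0$ and $\kappa$ such that
\begin{equation}\label{helm}
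g_k=\frac{\gamma}{k^2+\kappa}
\end{equation}
for all $k\ge1$, with at most one exceptional $k$ when $b=3$ or $b=4/3$.

Conversely, if $b=2$, or if (\ref{helm}) holds for all $k\ge1$, then such a bracket
exists, and it is a Poisson bracket on translation invariant functionals.}

\medskip\noindent{\bf Proof.} The first part follows from the Proposition and Theorem A in
the Appendix. For the converse with $b=2$, use the Lie-Poisson bracket, for which $\mu_k$
is a nonzero multiple of $k$.

When (\ref{helm}) holds we use a periodic version of (\ref{Bhat}). Let $E_k$ be the vector
field $e^{ikx}(m_x+ikb\,m)$, so that $E_0=T$ and these fields satisfy the Witt commutation
relations. Put $P=\sum_k\phi_kE_k\otimes E_{-k}$, where $\phi_k=g_k/(ik)$ for $k\ne0$ and
$\phi_0=0$. Then $\mu_k=b^2k^2\phi_k\ne0$ for $k\neq0$. The Schouten bracket $[P,P]$ is a
constant multiple of
\[
\sum_{k+l+n=0}\big[(k-l)\phi_k\phi_l+(l-n)\phi_l\phi_n+(n-k)\phi_n\phi_k\big]
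E_k\wedge E_l\wedge E_n .
\]
For $kln\ne0$ the coefficient vanishes, because $1/\phi_n$ is a combination of $n$ and
$n^3$; this is the Gelfand-Fuchs cocycle identity. Every other term contains the factor
$T$, so the Jacobi identity holds on translation invariant functionals.

Take $H=(2\pi c)^{-1}\int m\,dx$, or $H=(2\pi)^{-1}\int m\log m\,dx$ if $b=1$. Then
$E_{-k}(H)=-ikv_k$, whence $K=P\,dH-g_0(1+v_0)T$. Now $\Lie_{P\,dH}P$ is a multiple of the
contraction of $[P,P]$ with $dH$, and $T(H)=0$, $\Lie_TP=0$. Therefore $\Lie_KP$ has the
form $T\wedge V'$. \hfill$\square$

\medskip\noindent{\bf Remarks.} For $b\ne0,1,2$, Theorem 1 shows that the generalized
Constantin-Lax-Majda equation, and in particular De Gregorio's equation, has no
Hamiltonian structure that is smooth and of infinite rank at a state of nonzero constant
vorticity. The same is true for $m=(1-\partial_x^2)^{s/2}u$ whenever $s>0$, $s\ne2$,
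$b\ne0,2$ and $(b,s)\neq(1,1)$.

Some hypothesis on the rank is essential. The scaling field $E=m$ satisfies $[E,K]=K$, so
$K\wedge E$ is an invariant Poisson bracket of rank at most two for every kernel. This is
an instance of Hojman's construction \cite{ho}.

\section{Carrying the result over to the line}

Now let $g$ be a kernel on $\mathbb R$ with $\int(1+|x|)|g|\,dx<\infty$, so that its
Fourier transform $\hat g$ is continuously differentiable. The problem with period $L$ has
multipliers $g_k=\hat g(2\pi k/L)$. We call $g$ admissible if $\hat g(\xi)$ has an
expansion as in (A) for real $\xi\to\infty$, or if these multipliers satisfy (B) for every
$L$.

On the line itself we write $m=1+\int v_pe^{ipx}dp$, and use the notation of Section 2
with real indices. Consider translation invariant brackets
\[
\{v_p,v_q\}=\mu_p\,\delta(p+q)+\pi(p,q)v_{p+q}
+\tfrac12\int\Pi(p,q;k)\,v_kv_{p+q-k}\,dk+O(v^3).
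\]
We call such a bracket \emph{regular} if
\begin{itemize}
\item $\mu$ and $\pi$ are continuous, and $\mu_p\ne0$ for large $p$;
\item $\Pi$ becomes continuous once a skew linear combination of the operators
$S\partial_x^{-1}S'$, with $S,S'\in\{K,T\}$, is subtracted.
\end{itemize}
This class contains the skew differential operators whose coefficients depend smoothly on
$m$, $u$ and their derivatives and which do not vanish at $m=1$. For the peakon kernel and
$b\ne0$ it also contains $\hat B$, since $\hat G-\hat g(0)\partial_x^{-1}$ has a continuous
symbol.

\medskip\noindent{\bf Theorem 2.} {\it For $b\ne0$ and an admissible kernel $g$, the
following are equivalent.
\begin{enumerate}
\item[(i)] Either $b=2$, or $g(x)=Ae^{-B|x|}$ with $B>0$.
\item[(ii)] There is a regular bracket on the line with $\Lie_KP=0$.
\item[(iii)] For arbitrarily large periods, the periodic problem has an invariant bracket
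of infinite rank.
\end{enumerate}}

\noindent{\bf Proof.} The Hamiltonian structures recalled in the Introduction
\cite{fh,hw,hh} show that (i) implies (ii). By Theorem 1, (i) implies (iii).

Assume (ii). The linear terms of $\Lie_KP=0$ give (\ref{o1}) for real $p,q$. In the
quadratic terms, $\Pi(p,q;k)$ is multiplied by $\Omega_k+\Omega_{k'}-\Omega_p-\Omega_q$,
where $k'=p+q-k$, and all the other contributions are continuous. The singular part of
$\Pi$ is
\[
e(k,k')\Big(\frac1{p-k}+\frac1{p-k'}\Big),
\]
where $e$ is a symmetric bilinear form in the vectors $(k,\Omega_k)$ and
$(k',\Omega_{k'})$. The product is therefore continuous as well. At $k=p\ne q$ its value is
$(\Omega'_q-\Omega'_p)\,e(p,q)$, with primes on $\Omega$ denoting derivatives. This has the
form of the right side of (\ref{o2}). Hence (\ref{o2}) holds for real indices, and the
conclusion of the Proposition holds on every lattice $(2\pi/L)\mathbb Z$.

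Thus (ii) and (iii) each give solutions of (\ref{fn}) on arbitrarily fine lattices. If
$b\ne2$, Theorem A shows that $(\xi^2+\kappa)\hat g(\xi)=\gamma$ at all but at most one of
the positive points of each such lattice. The constants $\gamma\neq0$ and $\kappa$ are
determined by the expansion of $\hat g$, so they do not depend on the lattice. By
continuity the identity holds for all real $\xi$. Then $\kappa>0$, and $g$ is a peakon
kernel. \hfill$\square$

\section{Conclusions}

For admissible kernels and $b\ne0,2$, the special role of the peakon kernel found in
\cite{hh} does not depend on the choice of the operator (\ref{Bhat}). The other equations
fail to preserve any bracket of the kinds considered here, already at second order in the
amplitude, and a change of time does not help in the periodic case.

Some cases remain open. For $b=0$ the constant state has no dispersion and $\hat B$
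vanishes there, so the method does not apply. For $b=1$ and $g_k=1/|k|$, equation
(\ref{fn}) has the solution $\nu_k=k$, $a=\tau=0$, which is why $(b,s)=(1,1)$ was excluded.
We have not decided whether the exceptional mode in Theorem 1 can occur. Kernels with
oscillating transforms, such as compactons, are not admissible, although the theorem of
\cite{hh} about $\hat B$ needs no such decay condition. Finally, nothing is claimed about
brackets that are singular at every nonzero constant state.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Solving the functional equation}

\noindent{\bf Theorem A.} {\it Let $b\ne0,2$ and let $(g_k)$ be admissible. Suppose that
real sequences $\nu,a,\tau$ satisfy (\ref{fn}) at all nonresonant pairs of distinct
positive integers, and that $\nu_k\ne0$ for infinitely many $k$. Then (\ref{helm}) holds
for all $k\ge1$, with at most one exception when $b=3$ or $b=4/3$.}

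\medskip
Throughout, $c=b-1\ne\pm1$. Four observations will be used repeatedly.

\begin{enumerate}
\item The right side of (\ref{fn}) is unchanged if a constant multiple of $(g,0)$, $(1,g)$
or $(0,1)$ is added to $(a,\tau)$. Also, let $\Lambda$ be a finite linear combination of
evaluations in the index $k$ that annihilates the sequences $1$ and $g$. Then
\begin{equation}\label{Lam}
\nu_l\,\Lambda(W_{kl})=\Lambda(\nu_kW_{lk})-g_l\,\Lambda a-\Lambda\tau .
\end{equation}

\item Division in (\ref{W}) gives
\begin{multline}\label{W2}
W_{kl}=\sum_\pm\left[\frac{(cX+Y+h_\pm)(X+Y+ch_\pm)}{h_\pm-Z_\pm}-ch_\pm\right]\\
-2(1+c^2)X-2bY .
\end{multline}
To obtain $W_{lk}$, exchange $X$ and $Y$ in (\ref{W}) or (\ref{W2}). So (\ref{fn}) can be
written as
\begin{equation}\label{NM}
N=(h_--Z_-)M,
\end{equation}
where
\[
N=(X+Y+ch_-)\big[\nu_l(cX+Y+h_-)-\nu_k(X+cY+h_-)\big]
\]
and $M$ collects the remaining terms. Both $N$ and $M$ are antisymmetric in $k,l$, and
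neither involves $Z_-$.

\item With $\theta_\pm=\pm(\omega_{l\pm k}-\omega_l)/k$ we have
\begin{equation}\label{theta}
\frac1{h_\pm-Z_\pm}=\frac{1\pm l/k}{X-\theta_\pm}.
\end{equation}
If $k$ is fixed with $X\ne0$ and $l\to\infty$, then $Y,Z_\pm,\theta_\pm\to0$. So $(k,l)$ is
eventually nonresonant, and we may expand in these small quantities:
\begin{equation}\label{lin}
\begin{split}
W_{kl}&=2cX+\sum_\pm\Big[\Big(1\pm\frac lk\Big)\big(bY+(1+c^2)Z_\pm+c\theta_\pm\big)
+cZ_\pm\Big]+\cdots,\\
W_{lk}&=2X+\sum_\pm\Big[\Big(1\pm\frac lk\Big)\big(bY+bZ_\pm+\theta_\pm\big)
+cZ_\pm\Big]+\cdots.
\end{split}
\end{equation}
The terms of degree $j$ in the small quantities carry the factor $X^{1-j}$.

\item For the pure power $g_k=|k|^{-s}$, with $k$ real and $s>0$, all pairs $0<k<l$ are
nonresonant, by strict subadditivity of $k^{1-s}$. For $0<\e<1$ put $w(\e)=W_{\e,1}$ and
$\tilde w(\e)=W_{1,\e}$. These functions are real analytic. By observation 3, near
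$\e=0$ each is a multiple of $\e^{-s}$ plus a convergent power series in $\e^2$ and $\e^s$.
\end{enumerate}

\noindent{\bf Lemma.} {\it Let $b\ne0,2$, $s>0$ and $(b,s)\ne(1,1)$.

(a) Neither $w$ nor $\tilde w$ is a linear combination of $1$ and $\e^{-s}$.

(b) If there are real $r,\alpha,\beta$ such that
\begin{equation}\label{hom}
w-\e^r\tilde w=\alpha(\e^{-s}-\e^r)+\beta(1-\e^{r-s}),
\end{equation}
then $s=2$, and $r=-2$ or $r=4$.}

\medskip\noindent{\bf Proof.} Equation (\ref{hom}) is (\ref{fn}) with $\nu_k=k^r$,
$a_k=\alpha k^r$ and $\tau_k=\beta k^{r-s}$.

\smallskip\noindent{\it (i) $s$ is not an even integer.} At $(k,l)=(\e,1)$ the three
expressions $X+Y+ch_-$, $cX+Y+h_-$ and $X+cY+h_-$, multiplied by $\e^s(1-\e)$, are
\begin{gather*}
F_0=1-b\e+\e^s(b-\e),\qquad F_1=c-b\e+\e^s(2-\e),\\
F_2=1-2\e+\e^s(b-c\e).
\end{gather*}
None of them vanishes identically. Every ingredient of (\ref{W2}) other than
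$Z_-=(l-k)^{-s}$ is analytic across $k=l$. If (a) failed, we could solve for $Z_-$ and
conclude that it is meromorphic there. This proves (a) for non-integer $s$. For $s=1$,
part (a) follows from the explicit formulae
\[
\frac w2=\frac c\e+b+\e+\frac c{1+\e},\qquad
\frac{\tilde w}2=\frac1\e+b+c\e+\frac c{1+\e},
\]
since $c\ne0$. Part (a) for odd $s\ge3$ is included in (ii).

For (b), suppose that $N\not\equiv0$. By (\ref{NM}), $(l-k)^{-s}=h_--N/M$ is meromorphic
across $k=l$ and symmetric in $k,l$. This forces $s$ to be an even integer. So $N\equiv0$,
that is, $F_1=\e^rF_2$. The leading coefficient of $F_2$ at $\e=0$ is $1$. That of $F_1$ is
$c\neq1$ when $c\ne0$. When $c=0$ it is $-1$ for $s>1$ and $2$ for $s<1$. Hence (\ref{hom})
is impossible.

\smallskip\noindent{\it (ii) $s\ge3$ is an integer.} Now $w$ and $\tilde w$ are rational.
Put $n=s-1$. By the intermediate value theorem there is $\phi\in(0,\pi/(2n))$ with
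\[
2\cos n\phi=R^{-n},\qquad\mbox{where } R=2\cos\phi>\sqrt2 .
\]
At $k=e^{i\phi}$, $l=R$ we have $l-k=e^{-i\phi}$ and $h_-=Z_-$. On the other hand
$h_+\ne Z_+$, because $|k^{-n}+l^{-n}|>1>|k+l|^{-n}$. At this point
\[
S=cX+Y+Z_-\quad\mbox{has}\quad \mathrm{Im}\,S=(1-c)\sin s\phi\ne0,
\]
while $X+Y+cZ_-=\bar S$, and $S'=X+cY+Z_-$ is real. So $w$ has a pole at $\e=k/l$, which
proves (a) for $w$.

By (\ref{lin}), the terms of degree one contribute
\[
2\left[\binom{2-s}{2i+2}+b\binom{1-s}{2i+1}+c\binom{-s}{2i}\right]
\]
to the coefficient of $\e^{2i}$ in $\tilde w$, for $i\ge1$. Terms of higher degree do not
contribute to $\e^2$, nor to $\e^4$ unless $s=4$. For $i=1,2$ these coefficients are
nonzero multiples of
\[
(s-1)(s-6)-4c(s-4)\qquad\mbox{and}\qquad(s-1)(s-8)-6c(s-6).
\]
The first is nonzero when $s=4$. If both vanished then $s^2-12s+44=0$, which has no real
root. This proves (a) for $\tilde w$. It also shows that, for even $s\ge4$,
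\begin{equation}\label{notO}
\tilde w\ne A_1\e^{-s}+A_2+O(\e^s)\quad\mbox{for any constants }A_1,A_2 .
\end{equation}

Let $s\geq4$ be even and assume (\ref{hom}). By analytic continuation the pole must cancel,
so $R^rS=e^{ir\phi}S'$. In particular $S'\ne0$ and $r\ne0$. The relation $h_-=Z_-$ gives
$kS+(l-k)\bar S=lS'$. Hence $t=r+1$ is a zero of
\[
f(t)=2\cos t\phi-R^t .
\]
On $|t|\le\pi/(2\phi)$ this function is strictly concave, so its only zeros there are $1$
and $-n$. It is negative for $t\ge\pi/(2\phi)$, where $R^t>2$. It is also negative for
$-3\pi/(2\phi)\le t\le-\pi/(2\phi)$. Consequently $r=-s$, or $r<-3n-1\le-2s$. But
(\ref{hom}) says that
\[
\tilde w=\alpha+\beta\e^{-s}+\e^{-r}\big[(2c-\alpha)\e^{-s}+O(1)\big],
\]
which contradicts (\ref{notO}) in both cases.

\smallskip\noindent{\it (iii) $s=2$.} With $Q=k^2+kl+l^2$ we have
\[
X+Y+Z_+=\frac{Q^2}{k^2l^2(k+l)^2},\qquad h_+-Z_+=\frac{Q}{kl(k+l)^2}.
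\]
The plus term in (\ref{W}) is therefore $(Q(cX+Y)+c)/(kl)+(c-1)^2l/(kQ)$. Adding its image
under $l\to-l$ gives
\[
W_{kl}=2cX+2Y-\frac{2(c-1)^2l^2}{k^4+k^2l^2+l^4},
\]
and (a) follows. With $z=\e^2$, equation (\ref{hom}) becomes $p(z)=z^{(r+2)/2}p(1/z)$, where
\[
p(z)=1-(1+z+z^2)(\alpha'z^{-1}+\beta')
\]
for some constants $\alpha',\beta'$. Since $p=1$ at the primitive cube roots of unity, $p$
is not zero. So $(r+2)/2$ is the sum of the highest and lowest exponents of $p$, an integer
in $[-2,4]$. Evaluation at a primitive cube root shows that it is divisible by $3$. Thus
$r=-2$ or $r=4$. \hfill$\square$

\subsection*{Proof of Theorem A}

\noindent{\bf Case (A).} We may take $\gamma_0=1$. Call a sequence \emph{expandable} if it
has an asymptotic expansion in real powers with exponents tending to $-\infty$, and
\emph{flat} if that expansion is zero. Expandable sequences are closed under sums,
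products, shifts and division by non-flat elements. The functionals $\Lambda$ will be
supported on large $k$, where $g_k\ne0$.

\smallskip\noindent{\it Step 1: $\nu,a,\tau$ are expandable and $\nu$ is not flat.} By
observation 3, for fixed large $k$,
\[
W_{kl}\sim\sum_\sigma E_\sigma(k)\,l^{-\sigma},\qquad
W_{lk}\sim\sum_\sigma\tilde E_\sigma(k)\,l^{-\sigma}.
\]
Each coefficient is a finite combination of terms $k^{2i}X^{1-j}$ with $i,j\ge0$ and
$2i+js\le\sigma$. The terms with equality are the same as for the pure power. Hence
$E_\sigma(k)=(e_\sigma+o(1))k^{\sigma-s}$ as $k\to\infty$, where $e_\sigma$ is the
coefficient of $\e^{\sigma-s}$ in $w$. The same holds for $\tilde E_\sigma$ and $\tilde w$.

By part (a) of the Lemma, some $E_\sigma$ with $\sigma>s$ is unbounded. It is then not a
combination of $1$ and $g$, so $\Lambda(W_{kl})$ is not flat for some $\Lambda$. Formula
(\ref{Lam}) shows that $\nu$ is expandable. Equation (\ref{fn}) at two fixed values of $k$
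with different $g_k$ then shows that $a$ and $\tau$ are expandable.

Suppose that $\nu$ is flat. Let $\Gamma_\sigma$ be the coefficient of $l^{-\sigma}$ in
$g_l$. For every $\sigma>0$, (\ref{Lam}) shows that $\nu\tilde E_\sigma-\Gamma_\sigma a$ is
annihilated by all $\Lambda$. Eliminating $a$ by means of $\sigma=s$, we see that
$\nu(\tilde E_\sigma-\Gamma_\sigma\tilde E_s)$ is a combination of $1$ and $g$ for large
$k$. Being flat, this combination is zero. But $\tilde E_s$ is bounded, and by the Lemma we
can choose $\sigma$ with $|\tilde E_\sigma(k)|\to\infty$. Then $\nu_k=0$ for large $k$,
contrary to hypothesis. So we may normalize $\nu_l\sim l^r$ for some real $r$.

\smallskip\noindent{\it Step 2: $s=2$, and $r=-2$ or $4$.} Using observation 1, remove the
powers $l^0$ and $l^{-s}$ from the expansion of $a$, and the power $l^0$ from that of
$\tau$. Let $\rho\ge r$ be least such that
\[
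a_l=(\alpha+o(1))l^\rho,\qquad\tau_l=(\beta+o(1))l^{\rho-s}.
\]
In (\ref{fn}) let $k,l\to\infty$ with a fixed rational ratio $k/l=\e\in(0,1)$, and divide
by $l^{\rho-s}$. If $\rho>r$, then $(\alpha,\beta)\ne(0,0)$ and
\[
\alpha(\e^{-s}-\e^\rho)+\beta(1-\e^{\rho-s})=0 .
\]
This requires either $\alpha\ne0$ and $\rho\in\{0,-s\}$, or $\alpha=0$ and $\rho=s$. Our
normalization excludes both. So $\rho=r$, and the limit is (\ref{hom}). Part (b) of the
Lemma gives the claim.

\smallskip\noindent{\it Step 3: $g$ is rational.} Fix $j\ge1$, put $k=t-j/2$ and $l=t+j/2$,
and let $t\to\infty$. Then $Z_-=g_j$ and $h_-\sim-t^{-2}$, and the pair is eventually
nonresonant. Both $N$ and $M$ have expansions in powers of $t$ whose coefficients are odd
polynomials in $j$. A monomial $j^it^e$ occurs in $N$ only if $i+e\le r-4$. Those with
equality are the same as for the pure powers, for which
\begin{multline*}
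N=\frac{(k^2-ckl+l^2)(k^2-kl+l^2)(l^2-k^2)}{k^4l^4}\\
\times\begin{cases}-k^{-2}l^{-2},&r=-2,\\ c(k^2+kl+l^2)-kl,&r=4.\end{cases}
\end{multline*}
This vanishes to first order at $k=l$, except that it vanishes to exactly third order when
\begin{equation}\label{exc}
c=2,\qquad\mbox{or}\qquad(c,r)=(1/3,4).
\end{equation}
Consequently the leading term of the actual $N$ is $j\,n(j^2)\,t^e$ for some $e$ and some
nonzero polynomial $n$. The degree of $n$ is at most one, and it is zero unless
(\ref{exc}) holds.

For every large $j$ we have $g_j\ne0$, so (\ref{NM}) gives $M=O(t^e)$. The polynomial
coefficients of all higher powers of $t$ in $M$ therefore vanish identically. Write the
coefficient of $t^e$ in $M$ as $-jD(j^2)$. Then (\ref{NM}) gives
\[
g_j\,D(j^2)=n(j^2)\qquad\mbox{for every } j\ge1 .
\]
Since $g_j\sim j^{-2}$, we have $\deg D=\deg n+1$. If $n$ is constant, (\ref{helm}) holds
for all $j$. If $n$ is linear and divides $D$, it holds except possibly at the one $j$ with
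$n(j^2)=0$, and $b=3$ or $4/3$ by (\ref{exc}).

\smallskip\noindent{\it Step 4: the remaining possibility does not occur.} Suppose that
(\ref{exc}) holds and that, for large $k$, $g_k$ equals
\[
g(k)=\frac{k^2-k_0^2}{D(k^2)},\qquad D\mbox{ monic of degree }2,\quad D(k_0^2)\ne0,
\quad k_0\in\mathbb C .
\]
By (\ref{Lam}) and (\ref{fn}), the sequences $\nu,a,\tau$ also agree with rational
functions for large indices. Equation (\ref{fn}) holds at all nonresonant integer pairs
with $k$ and $l-k$ large. It is therefore an identity between rational functions, which we
use for complex arguments, with $\omega(k)=kg(k)$.

Put $l=t-k/2$ and $l'=t+k/2$. For $k$ near $k_0$ and $t\to+\infty$,
\[
\theta(k,t):=\frac{\omega(l')-\omega(l)}{k}=-t^{-2}+O(t^{-4}).
\]
By Rouch\'e's theorem, $g(k)=\theta(k,t)$ has a root $k=k(t)\to k_0$. It satisfies
$k(t)\ne0,k_0$ for large $t$. Moreover $\theta(k,t\pm k)-\theta(k,t)\sim\pm2kt^{-3}\ne0$.
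So by (\ref{theta}), exactly one of the two denominators in (\ref{W}) vanishes at $(k,l)$,
and exactly one at $(k,l')$. Set
\[
S_i=g(k)+g(l)+g(l')+(c-1)g(i),\qquad i=k,l,l'.
\]
Then $S_l\sim S_{l'}\sim ct^{-2}$ and $S_k=(2-c+o(1))t^{-2}$. Clearing the vanishing
denominators in (\ref{fn}) gives
\[
S_{l'}(\nu_lS_k-\nu_kS_l)=0,\qquad S_l(\nu_{l'}S_k-\nu_kS_{l'})=0 .
\]
The nonzero rational function $\nu$ has no zero in a punctured neighbourhood of $k_0$. Thus
$S_k\ne0$ and $\nu_{l'}/\nu_l=S_{l'}/S_l$. Comparing the terms of order $k/t$ gives
$r=2(1-c)/c$. This excludes $c=2$. Hence $(c,r)=(1/3,4)$, and
$\nu_k=\nu_lS_k/S_l\sim5t^4$. So $\nu$ has a pole at $k_0$.

Now fix a generic $l$, divide (\ref{fn}) by $\nu_k$, and let $k\to k_0$. Both $W_{kl}$ and
$W_{lk}$ have finite limits; when $k_0=0$ the simple poles in the two summands cancel. It
follows that $l\mapsto W_{lk_0}$ is a linear combination of $1$ and $g(l)$.

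If $k_0=0$, taking the limit in (\ref{W}) and (\ref{theta}) gives
\[
W_{l0}=g(l)\left[2c-2b^2+b^2\,\frac{\omega(l)\omega''(l)}{\omega'(l)^2}\right].
\]
This tends to zero as $l\to\infty$, so it must be a constant multiple of $g(l)$. But
$\omega\omega''/\omega'^2$ tends to $2$ at infinity and to $2/3$ at zero, a contradiction.

If $k_0\ne0$, then $W_{lk_0}=O(1/l)$ by (\ref{theta}). So again it is a constant multiple
of $g(l)$, and it must vanish at $l=k_0$. As $l\to k_0$ we have $h_+\to0$ and
$h_-\to\eta:=\omega'(k_0)\ne0$. The limits $g(2k_0)$ and $g(0)$ of $Z_\pm$ are nonzero,
possibly infinite. Formula (\ref{W2}), with $X$ and $Y$ exchanged, gives
\[
W_{lk_0}\to\frac{c\,\eta}{\eta/g(0)-1},
\]
which is nonzero or infinite. This contradiction completes Case (A).

\medskip\noindent{\bf Case (B).} We show that $\nu_k=0$ for large $k$, contrary to
hypothesis. Put $\hat\tau_k=\tau_k-2g_k\nu_k$, $\psi_k=(1-\lambda^k)^2/k^2$ and
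\[
(\chi_l,\psi'_k)=\begin{cases}(c\nu_l,\ \psi_k),&c\ne0,\\
(\nu_l/l,\ -(1-\lambda^{2k})/k),&c=0.\end{cases}
\]
For fixed large $k$, the terms omitted in (\ref{lin}) are $O(l^3g_{l-k}^2)$. So as
$l\to\infty$, equation (\ref{fn}) becomes
\begin{equation}\label{B1}
l^2g_{l-k}\big[\chi_l(\psi'_k+o(1))-\nu_k\psi_k+o(1)\big]
=g_k(a_l-2c\nu_l)+\tau_l-\hat\tau_k .
\end{equation}
Fix large $k_1<k_2$. For $k>k_2$ let $\Lambda_k$ be the functional supported on
$\{k_1,k_2,k\}$ that annihilates $1$ and $g$ and has coefficient $1$ at $k$. Its
coefficients are bounded as $k\to\infty$. Applying it to (\ref{B1}) gives
\begin{equation}\label{B2}
l^2g_{l-k}\big[\chi_l(\psi'_k+e_k+o(1))-\nu_k\psi_k+e'_k+o(1)\big]=-\Lambda_k\hat\tau,
\end{equation}
where $e_k,e'_k=O(\lambda^k)$, and both are zero if $\lambda=0$. We consider only $k$ so
large that $\psi'_k+e_k\ne0$.

Suppose that $\Lambda_k\hat\tau\ne0$ for some such $k$. Then $l^2g_{l-k}\chi_l$ has a
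nonzero limit. If $\lambda=0$, the left side of (\ref{B2}) with $k+1$ in place of $k$ is
unbounded, which is impossible. If $\lambda>0$, letting $l\to\infty$ in (\ref{B2}) for each
large $k$ shows that $\hat\tau_k$ grows exponentially. However, (\ref{B1}) at $k_1$ and
$k_2$ shows that $\tau_l$ is bounded, and $g_l\nu_l\to0$. So $\hat\tau$ is bounded, a
contradiction.

Hence $\Lambda_k\hat\tau=0$ for large $k$. By (\ref{B2}), $\chi_l$ has a finite limit
$\chi$, and
\[
\nu_k\psi_k=\chi\psi'_k+O(\lambda^k).
\]
Letting $k\to\infty$ gives $\chi=c\chi$ if $c\ne0$, and $\chi=-\chi$ if $c=0$. So $\chi=0$.
When $\lambda=0$, this already shows that $\nu_k=0$ for large $k$.

Let $\lambda>0$. By observation 1 we may assume that $\hat\tau_k=0$, that is,
$\tau_k=2g_k\nu_k$, for large $k$. Dividing (\ref{B1}) by $l^2g_l$, we find a constant $A$
such that
\[
\nu_k=-A\lambda^kg_k/\psi_k\quad\mbox{for large }k,\qquad a_l=(A+o(1))\,l^2g_l .
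\]
Finally take $(k,l)=(2n,3n)$ with $n\to\infty$. Here $h_\pm$ are comparable to $X$, while
$Z_+/X\to0$ and $X/Z_-\to0$. So the pair is nonresonant, and $W_{kl},W_{lk}=O(X)$ by
(\ref{W2}). Since $|g_n|=\lambda^{n+o(n)}$, every term of (\ref{fn}) has size at most
$\lambda^{6n+o(n)}$, apart from
\[
g_ka_l-g_la_k=(5A+o(1))\,n^2g_{2n}g_{3n}.
\]
The last product has size $\lambda^{5n+o(n)}$ unless $A=0$. Therefore $A=0$, and $\nu_k=0$
for large $k$. This completes the proof of Theorem A. \hfill$\square$

\end{document}
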